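\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\baselineskip=17pt

\title[Counting imaginary quadratic fields with odd class number]{A short proof of Lamzouri's asymptotic formula for imaginary quadratic fields with odd class number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, with a slightly smaller error term, of Lamzouri's unconditional asymptotic formula for the number of imaginary quadratic fields whose class number is odd and at most $H$. The problem is reduced to counting primes in arithmetic progressions to a single modulus. No complex moments, random Euler products, smoothing or zero-density estimates are needed.
\end{abstract}

\maketitle

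\section{Introduction}

Let $\F(h)$ be the number of imaginary quadratic fields of class number $h$. The problem of listing these fields goes back to Gauss, and the size of $\F(h)$ for an individual large $h$ is still poorly understood. Its average order was found by Soundararajan \cite{So}, who showed that $\sum_{h\leq H}\F(h)\sim 3\zeta(2)H^2/\zeta(3)$.

By genus theory, an imaginary quadratic field has odd class number exactly when its discriminant is $-4$, $-8$, or $-p$ for a prime $p\equiv 3\bmod 4$. Averaging $\F(h)$ over odd $h$ is therefore a problem about primes. Under the Generalized Riemann Hypothesis, Holmin, Jones, Kurlberg, McLeman and Petersen \cite{HJKMP} obtained an asymptotic formula for this average, and Lamzouri \cite{La1} sharpened their error term. Lamzouri then removed the hypothesis, proving in \cite[Theorem 1.1]{La2} that
$$
\sum_{\substack{h\leq H\\ h \text{ odd}}}\F(h)=\frac{15}{4}\cdot\frac{H^2}{\log H}+O\left(\frac{H^2(\log\log H)^3}{(\log H)^{3/2}}\right).
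$$
Our purpose is to give a simpler proof of this result. The proof also saves a factor of $\log\log H$. All implied constants in this paper are absolute and effective.

\begin{thm}\label{Main}
For large $H$ we have
$$
\sum_{\substack{h\leq H\\ h \text{ odd}}}\F(h)=\frac{15}{4}\cdot\frac{H^2}{\log H}+O\left(\frac{H^2(\log\log H)^2}{(\log H)^{3/2}}\right).
$$
\end{thm}

Write $\chi_d=\left(\frac{d}{\cdot}\right)$ for the Kronecker symbol. For a prime $p>3$ with $p\equiv 3\bmod 4$, the class number of $\mathbb{Q}(\sqrt{-p})$ is given by Dirichlet's formula
\begin{equation}\label{Class}
h(-p)=\frac{\sqrt p}{\pi}L(1,\chi_{-p}).
\end{equation}
The four papers above share one strategy. They compare complex moments of $L(1,\chi_d)$ with those of a random Euler product, and recover the count from a smoothed Perron integral. In \cite{La2} this involves Heath-Brown's zero-density estimate, an approximation to $L(1,\chi_d)^z$ that is uniform in $z$, bounds for sums of generalized divisor functions, and large deviation estimates for the random product.

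We count the primes directly instead. Throughout, $p$ and $\ell$ denote primes and $\log_2=\log\log$. For large $X$ put
\begin{equation}\label{Parameters}
y=\left\lfloor\frac{\log X}{(\log_2X)^2}\right\rfloor,\qquad Q=4\prod_{\ell\leq y}\ell,\qquad \delta=\frac{(\log_2X)^2}{\sqrt{\log X}}.
\end{equation}
Chebyshev's bound gives $\log Q\ll y$, so that $Q=X^{o(1)}$. For $a\equiv 3\bmod 4$ let
$$
W(a)=\prod_{\ell\leq y}\left(1-\frac{\chi_{-a}(\ell)}{\ell}\right).
$$
Since $8\mid Q$, this depends only on $a\bmod Q$. We shall deduce the following approximation from the P\'olya--Vinogradov inequality alone.

\begin{thm}\label{Short}
For all but $O(X/(\log X)^5)$ primes $p\leq X$ with $p\equiv 3\bmod 4$, we have
$$
L(1,\chi_{-p})W(p)=1+O(\delta).
$$
\end{thm}

Thus, in the progression $p\equiv a\bmod Q$, the condition $h(-p)\leq H$ essentially says that $p\leq \pi^2H^2W(a)^2$. It remains to count these primes and to sum over $a$. The constant in Theorem \ref{Main} comes from the mean value of $W(a)^2$, which is $\prod_{\ell\leq y}(1+\ell^{-2})\sim 15/\pi^2$.

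The ingredients are classical, and only their use for this problem appears to be new. Truncating $L(1,\chi_d)$ in order to study its distribution goes back to Chowla and Erd\H{o}s \cite{ChEr}; see also Elliott \cite{El}, and Granville and Soundararajan \cite{GrSo}, who use high moments to obtain approximations of the same kind as Theorem \ref{Short}. Bateman, Chowla and Erd\H{o}s \cite{BCE} prescribed the first Euler factors of $L(1,\chi_{-p})$ by placing $p$ in a progression. Our use of Tatuzawa's theorem follows \cite{So} and \cite{La2}, and the factorization that disposes of a possible exceptional zero is adapted from \cite{La2}. We make no use of the zero-free half-plane for Dirichlet $L$-functions recently announced in \cite{Op}.

\section{Preliminary results}

We quote the following standard facts. All but the last are in Davenport's book \cite{Da}, and we use his notation $\psi(x,\chi)$ and $\psi(x;q,a)$. First, the P\'olya--Vinogradov inequality \cite[Chapter 23]{Da} states that for every non-principal character $\chi\bmod q$,
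\begin{equation}\label{PV}
\sum_{n\leq x}\chi(n)\ll\sqrt q\log q.
\end{equation}

Next, we need the classical estimate for $\psi(x,\chi)$; see \cite[Chapter 20]{Da} with $T=\exp(\sqrt{\log x})$, and \cite[Chapter 18]{Da} for the principal character $\chi_0$. There is a constant $c>0$ such that for $x\geq q\geq 3$ and every $\chi\bmod q$,
\begin{equation}\label{PNT}
\psi(x,\chi)=\mathbf{1}_{\chi=\chi_0}\,x-\mathbf{1}_{\chi=\chi_1}\frac{x^\beta}{\beta}+O\left(x(\log x)^4\exp\left(-\frac{c\log x}{\log q+\sqrt{\log x}}\right)\right).
\end{equation}
Here $\chi_1$ is the exceptional character modulo $q$, which is real and non-principal, and $\beta\in(1/2,1)$ is its exceptional zero. If there is no such character, all terms involving $\chi_1$ are to be omitted. If $\chi_1$ has conductor $q_1$, then by \cite[Chapter 14]{Da},
\begin{equation}\label{Gap}
1-\beta\gg q_1^{-1/2}(\log q_1)^{-2}\gg q_1^{-2/3}.
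\end{equation}

We also use Vaughan's mean value theorem \cite[Chapter 28]{Da}, an elementary consequence of his identity and the large sieve, in the form
\begin{equation}\label{Vaughan}
\sum_{q\leq X^{1/6}}\ \sum_{\substack{\chi\bmod q\\ \chi\text{ primitive}}}\max_{x\leq X}|\psi(x,\chi)|\ll X(\log X)^4.
\end{equation}

Finally, Tatuzawa \cite{Ta} proved that if $0<\varepsilon<1/12$, then
\begin{equation}\label{Tatuzawa}
L(1,\chi_d)\gg\varepsilon|d|^{-\varepsilon}
\end{equation}
for all but at most one of the fundamental discriminants $d$ with $|d|\geq e^{1/\varepsilon}$.

From now on $\chi_1$ and $\beta$ refer to the modulus $Q$ of \eqref{Parameters}. For $(a,Q)=1$ define $E(x,a)$ by
\begin{equation}\label{DefE}
\psi(x;Q,a)=\frac{1}{\varphi(Q)}\left(x-\chi_1(a)\frac{x^\beta}{\beta}\right)+E(x,a).
\end{equation}
Much stronger results than the next lemma are known (see Gallagher \cite[Theorem 7]{Ga}, or Thorner and Zaman \cite[Corollary 1.4]{ThZa}). The weak form that we need follows from \eqref{PNT} and \eqref{Vaughan} by the Cauchy--Schwarz inequality.

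\begin{lem}\label{Progressions}
With $a$ running over the reduced residue classes modulo $Q$, we have
$$
\sum_{a}\max_{1\leq x\leq X}|E(x,a)|\ll\frac{X}{(\log X)^5}.
$$
\end{lem}

\begin{proof}
Fix $1\leq x\leq X$. For $\chi\bmod Q$ put
$$
R(\chi)=\sum_a\chi(a)E(x,a)=\psi(x,\chi)-\mathbf{1}_{\chi=\chi_0}\,x+\mathbf{1}_{\chi=\chi_1}\frac{x^\beta}{\beta}.
$$
Then $R(\chi)\ll X/(\log X)^{24}$. This is trivial for $x\leq\sqrt X$, and otherwise it follows from \eqref{PNT}, since $\log x/(\log Q+\sqrt{\log x})\gg(\log_2X)^2$. Replacing $\chi$ by the primitive character inducing it changes $\psi(x,\chi)$ by $O((\log X)^2)$, so \eqref{Vaughan} gives $\sum_\chi|R(\chi)|\ll X(\log X)^4$. By Cauchy--Schwarz and orthogonality,
\begin{equation}\label{Fixed}
\Big(\sum_a|E(x,a)|\Big)^2\leq\varphi(Q)\sum_a|E(x,a)|^2=\sum_\chi|R(\chi)|^2\ll\frac{X^2}{(\log X)^{20}}.
\end{equation}

To insert the maximum, take equally spaced points $1=x_0<\dots<x_J=X$, where $J=\lceil(\log X)^5\rceil$. The left side of \eqref{DefE} is non-decreasing in $x$, and the main term has derivative in $[0,2/\varphi(Q)]$. Hence
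$$
\max_{1\leq x\leq X}|E(x,a)|\leq\sum_{j=0}^J|E(x_j,a)|+\frac{2X}{J\varphi(Q)}.
$$
Summing over $a$ and applying \eqref{Fixed} at each $x_j$ proves the lemma.
\end{proof}

\section{A short Euler product for $L(1,\chi_{-p})$: Proof of Theorem \ref{Short}}

For a positive integer $m$ and $1\leq U<V$, let
$$
S_m(U,V)=\sum_{\substack{U<n\leq V\\ (n,Q)=1}}\frac1n\left(\frac{-m}{n}\right).
$$
The product $L(1,\chi_{-p})W(p)$ equals $L(1,\chi)$, where $\chi$ is the non-principal character modulo $pQ$ induced by $\chi_{-p}$. By \eqref{PV} and partial summation, the terms $n>X^{2/3}$ of $\sum\chi(n)/n$ contribute $\ll X^{-2/3}\sqrt{XQ}\log X\ll X^{-1/7}$. Thus, with $Z=(\log X)^{12}$,
$$
L(1,\chi_{-p})W(p)=1+S_p(1,Z)+S_p(Z,X^{2/3})+O(X^{-1/7}).
$$
We now forget that $p$ is prime, and show that $S_m(1,Z)$ and $S_m(Z,X^{2/3})$ are $O(\delta)$ for all but $O(X/(\log X)^5)$ integers $m\leq X$.

Let $k\geq1$ be an integer, and expand $S_m(U,V)^{2k}$ as a sum over products $n=n_1\cdots n_{2k}$. Each such $n$ is odd. If it is not a square, then $\left(\frac{\cdot}{n}\right)$ is a non-principal character modulo $n$, and \eqref{PV} gives $\sum_{m\leq X}\left(\frac{-m}{n}\right)\ll n^{2/3}$. If $n=r^2$, then $r>U$, and $\Omega(r)\geq k$ because every $n_i$ exceeds $1$. (Here $\Omega$ counts prime factors with multiplicity.) Since $\sum_{n\leq V}n^{-1/3}\leq 2V^{2/3}$, we obtain
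\begin{equation}\label{Moment}
\sum_{m\leq X}S_m(U,V)^{2k}\ll X\sum_{\substack{r>U,\ (r,Q)=1\\ \Omega(r)\geq k}}\frac{d_{2k}(r^2)}{r^2}+\big(2V^{2/3}\big)^{2k},
\end{equation}
where $d_{2k}(n)$ is the number of ordered factorizations of $n$ into $2k$ factors.

For the long sum take $k=1$. As $d_2(r^2)\ll\sqrt r$, we find that
$$
\sum_{m\leq X}S_m(Z,X^{2/3})^2\ll\frac{X}{\sqrt Z}+X^{8/9}\ll\frac{X}{(\log X)^6}.
$$
Since $\delta^2\geq1/\log X$, only $O(X/(\log X)^5)$ integers $m\leq X$ have $|S_m(Z,X^{2/3})|>\delta$.

For the short sum take $k=\lceil3\log_2X\rceil$. We have $d_{2k}(r^2)\leq(4k^2)^{\Omega(r)}$, and all prime factors of $r$ exceed $y$. Grouping the terms according to $j=\Omega(r)$, we see that the sum over $r$ in \eqref{Moment} is at most
$$
\sum_{j\geq k}\Big(4k^2\sum_{\ell>y}\frac1{\ell^2}\Big)^j\leq\sum_{j\geq k}\left(\frac{4k^2}{y}\right)^j\leq2\left(\frac{2k}{\sqrt y}\right)^{2k}.
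$$
Therefore the number of $m\leq X$ with $|S_m(1,Z)|>2ek/\sqrt y$ is
$$
\ll Xe^{-2k}+\big(2Z^{2/3}\sqrt y\big)^{2k}\leq\frac{X}{(\log X)^6}+\exp\big(O((\log_2X)^2)\big)\ll\frac{X}{(\log X)^6}.
$$
As $k/\sqrt y\ll\delta$, Theorem \ref{Short} follows. \qed

\section{Proof of Theorem \ref{Main}}

In this section we take $X=H^2(\log H)^3$ in \eqref{Parameters}. Let $N(T)$ be the number of primes $p\equiv3\bmod4$ with $p\leq TW(p)^2$.

\begin{lem}\label{Count}
Let $H^2\leq T\leq20H^2$. Every prime counted by $N(T)$ is at most $X$, and
$$
N(T)=\frac{15}{4\pi^2}\cdot\frac{T}{\log H}+O\left(\frac{H^2}{y\log H}\right).
$$
\end{lem}

\begin{proof}
Comparison with the products $\prod_{2\leq n\leq y}(1\pm1/n)$ shows that $1/y\leq W(a)\leq y$. Hence $1\leq TW(a)^2\leq X$, which gives the first assertion.

Let $\A$ be the set of the $\varphi(Q)/2$ reduced classes $a\bmod Q$ with $a\equiv3\bmod4$. By Lemma \ref{Progressions},
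\begin{equation}\label{Psi}
\Psi:=\sum_{a\in\A}\psi\big(TW(a)^2;Q,a\big)=\frac T2M_0-\frac{T^\beta}{2\beta}M_1+O\left(\frac{H^2}{(\log H)^2}\right),
\end{equation}
where $M_0$ and $M_1$ are the averages over $\A$ of $W(a)^2$ and $\chi_1(a)W(a)^{2\beta}$ respectively.

We have $\chi_{-a}(2)=1$ for $a\equiv7\bmod8$, and $\chi_{-a}(2)=-1$ for $a\equiv3\bmod8$. So, by the Chinese remainder theorem, the vector $(\chi_{-a}(\ell))_{\ell\leq y}$ takes every pattern of signs equally often as $a$ runs over $\A$. Consequently
$$
M_0=\prod_{\ell\leq y}\left(1+\frac1{\ell^2}\right)=\frac{\zeta(2)}{\zeta(4)}+O\left(\frac1y\right)=\frac{15}{\pi^2}+O\left(\frac1y\right).
$$

If $\chi_1$ exists, it is the product of a real character modulo $8$ and the Legendre symbols modulo the odd primes dividing $q_1$. On $\A$, a real character modulo $8$ is either constant or equal to $\pm\chi_{-a}(2)$. Thus $\chi_1(a)=\pm\chi_{-a}(r)$ on $\A$, with a fixed sign and a square-free $r\mid Q$ satisfying $r\geq q_1/8$. It follows that
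$$
|M_1|=\prod_{\ell\mid r}\frac{(1+1/\ell)^{2\beta}-(1-1/\ell)^{2\beta}}{2}\prod_{\substack{\ell\leq y\\ \ell\nmid r}}\frac{(1+1/\ell)^{2\beta}+(1-1/\ell)^{2\beta}}{2}.
$$
The factors in the first product increase with $\beta$, so they are at most $2/\ell$. Those in the second are at most $1+\ell^{-2}$, by the concavity of $t^\beta$. Hence $M_1\ll r^{-2/3}\ll1-\beta$ by \eqref{Gap}, and so $T^\beta M_1\ll(1-\beta)T^\beta\leq T/\log T$. Now \eqref{Psi} becomes
\begin{equation}\label{PsiValue}
\Psi=\frac{15}{2\pi^2}T+O\left(\frac{H^2}{y}\right).
\end{equation}

On the other hand, $\Psi$ is the sum of $\Lambda(n)$ over the integers $n\equiv3\bmod4$ with $(n,Q)=1$ and $n\leq TW(n)^2$. Higher prime powers contribute $O(\sqrt X)$ to this sum. The primes up to $H^2/(\log H)^2$, which include those dividing $Q$, contribute $O(H^2/(\log H)^2)$ to both $\Psi$ and $N(T)$. All other primes $p\leq X$ satisfy $\log p=2\log H+O(\log_2H)$. Therefore
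$$
\Psi=\big(2\log H+O(\log_2H)\big)N(T)+O\left(\frac{H^2}{\log H}\right).
$$
Since $\log_2H/\log H\ll1/y$, comparison with \eqref{PsiValue} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Apply \eqref{Tatuzawa} with $\varepsilon=1/\log H$, so that $e^{1/\varepsilon}=H$ and $X^\varepsilon\leq e^3$. By \eqref{Class}, all but at most one of the primes $p>X$ with $p\equiv3\bmod4$ satisfy
$$
h(-p)\gg\frac{X^{1/2-\varepsilon}}{\log H}\gg H\sqrt{\log H},
$$
and hence $h(-p)>H$. By genus theory, the sum in Theorem \ref{Main} is therefore $G+O(1)$, where $G$ is the number of primes $3<p\leq X$ with $p\equiv3\bmod4$ and $h(-p)\leq H$.

By \eqref{Class}, the condition $h(-p)\leq H$ is equivalent to $p\leq\pi^2H^2L(1,\chi_{-p})^{-2}$. By Theorem \ref{Short}, there is a constant $C$ such that
$$
(1-C\delta)W(p)^2\leq L(1,\chi_{-p})^{-2}\leq(1+C\delta)W(p)^2
$$
for all but $O(H^2/(\log H)^2)$ primes $p\leq X$ with $p\equiv3\bmod4$. Setting $T_\pm=(1\pm C\delta)\pi^2H^2$, we conclude that
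$$
N(T_-)-O\left(\frac{H^2}{(\log H)^2}\right)\leq G\leq N(T_+)+O\left(\frac{H^2}{(\log H)^2}\right).
$$
By Lemma \ref{Count} and the inequality $1/y\leq\delta$, both bounds are
$$
\frac{15}{4}\cdot\frac{H^2}{\log H}+O\left(\frac{\delta H^2}{\log H}\right).
$$
Since $\delta\ll(\log_2H)^2/\sqrt{\log H}$, the theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} P. T. Bateman, S. Chowla and P. Erd\H{o}s,
\emph{Remarks on the size of $L(1,\chi)$.}
Publ. Math. Debrecen 1 (1950), 165--182.

\bibitem{ChEr} S. Chowla and P. Erd\H{o}s,
\emph{A theorem on the distribution of the values of $L$-functions.}
J. Indian Math. Soc. (N.S.) 15 (1951), 11--18.

\bibitem{Da} H. Davenport,
\emph{Multiplicative number theory.}
Third edition, revised by H. L. Montgomery. Graduate Texts in Mathematics 74, Springer, New York, 2000.

\bibitem{El} P. D. T. A. Elliott,
\emph{The distribution of the quadratic class number.}
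Litovsk. Mat. Sb. 10 (1970), 189--197.

\bibitem{Ga} P. X. Gallagher,
\emph{A large sieve density estimate near $\sigma=1$.}
Invent. Math. 11 (1970), 329--339.

\bibitem{GrSo} A. Granville and K. Soundararajan,
\emph{The distribution of values of $L(1,\chi_d)$.}
Geom. Funct. Anal. 13 (2003), no. 5, 992--1028.

\bibitem{HJKMP} S. Holmin, N. Jones, P. Kurlberg, C. McLeman and K. L. Petersen,
\emph{Missing class groups and class number statistics for imaginary quadratic fields.}
arXiv:1510.04387.

\bibitem{La1} Y. Lamzouri,
\emph{On the average of the number of imaginary quadratic fields with a given class number.}
arXiv:1512.07134.

\bibitem{La2} Y. Lamzouri,
\emph{The number of imaginary quadratic fields with prime discriminant and class number up to $H$.}
arXiv:1701.05267.

\bibitem{Op} OpenAI,
\emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\textup{Re}\,s>7/8$.}
Preprint, September 2026, github.com/openai/math.

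\bibitem{So} K. Soundararajan,
\emph{The number of imaginary quadratic fields with a given class number.}
Hardy--Ramanujan J. 30 (2007), 13--18.

\bibitem{Ta} T. Tatuzawa,
\emph{On a theorem of Siegel.}
Jap. J. Math. 21 (1951), 163--178.

\bibitem{ThZa} J. Thorner and A. Zaman,
\emph{Refinements to the prime number theorem for arithmetic progressions.}
arXiv:2108.10878.

\end{thebibliography}

\end{document}
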